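# Optimal robust contraction decompositions of minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a non-planar graph with $t$ vertices and orientable genus $g$. We prove that the vertices of every $H$-minor-free graph $G$ can be partitioned into $p$ sets $Z_1,\dots,Z_p$ such that
$$\operatorname{tw}\bigl(G/(Z_i\setminus Z')\bigr)=O\bigl(gp+\sqrt{gp|Z'|}\bigr)+t^{O(1)}$$
for all $i$ and all $Z'\subseteq Z_i$, with absolute implied constants. The best previous bound was $O_H(p+|Z'|)$. For every $H$, $p$ and $|Z'|$, our bound is optimal up to an absolute constant factor and the additive term $t^{O(1)}$. A single layering of $G$ gives the partitions for all $p$.

## 1. Introduction

For $Z\subseteq V(G)$, let $G/Z$ be the graph obtained by contracting each component of $G[Z]$ to a vertex.

### Previous results

Klein [14] proved that the edges of a planar graph can be partitioned into $p$ sets so that contracting any one of them leaves treewidth $O(p)$. This was extended to bounded genus by Demaine, Hajiaghayi and Mohar [6], and to $H$-minor-free graphs by Demaine, Hajiaghayi and Kawarabayashi [5].

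Algorithms for vertex-deletion problems need a partition of the vertices that is *robust*: the treewidth must remain small when some vertices are exempted from contraction. Such partitions were found for planar graphs by Marx, Misra, Neuen and Tale [15], and for almost-embeddable graphs by Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue [2]. To our knowledge, the strongest result is the following.

**Theorem** (Bandyapadhyay, Lochet, Lokshtanov, Marx, Misra, Neuen, Saurabh, Tale and Xue [1]). *Fix $H$. Given an $H$-minor-free graph $G$ and $p\ge1$, one can compute in polynomial time a partition $Z_1,\dots,Z_p$ of $V(G)$ with $\operatorname{tw}(G/(Z_i\setminus Z'))=O_H(p+|Z'|)$ for all $i$ and $Z'\subseteq Z_i$.*

The constant in this theorem is an unspecified function of $H$.

### New results

If $H$ is planar, then $H$-minor-free graphs have treewidth $|V(H)|^{O(1)}$ [4], so any partition works. From now on, $H$ is **non-planar, with $t$ vertices and orientable genus $g$**. All constants in $O(\cdot)$ are absolute.

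**Theorem 1.** *For every $H$-minor-free graph $G$ and every $p\ge1$, there is a partition $Z_1,\dots,Z_p$ of $V(G)$ such that, for all $i$ and $Z'\subseteq Z_i$,*
$$\operatorname{tw}\bigl(G/(Z_i\setminus Z')\bigr)\le O\bigl(gp+\sqrt{gp|Z'|}\bigr)+t^{O(1)}.$$
*It can be computed in time $2^{t^{O(1)}}|V(G)|^{O(1)}$.*

For fixed $H$, this replaces the linear dependence on $|Z'|$ by a square root. It also gives the correct dependence of the main terms on $H$, as the next theorem shows.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $H$, $p\ge1$ and $s\ge0$, some $H$-minor-free graph $G$ has the following property. For every partition $Z_1,\dots,Z_p$ of $V(G)$, there are $i$ and $Z'\subseteq Z_i$ with $|Z'|\le s$ and*
$$\operatorname{tw}\bigl(G/(Z_i\setminus Z')\bigr)\ge c\bigl(gp+\sqrt{gps}\bigr)-g.$$

Note that $g\le t^2$. The graph $K_{t-1}$ with $p=2$ shows that Theorem 1 needs an additive term at least linear in $t$, even when $g=1$. We do not determine the best exponent in that term.

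Theorem 1 follows from a stronger statement, in which the total number of exempted vertices is unrestricted.

**Theorem 3.** *The vertices of every $H$-minor-free graph $G$ can be partitioned, in time $2^{t^{O(1)}}|V(G)|^{O(1)}$, into layers $L_0,L_1,L_2,\dots$ with the following property. Let $p\ge1$, $s\ge0$ and $Z\subseteq V(G)$. If among any $p$ consecutive layers there is one with at most $s$ vertices outside $Z$, then*
$$\operatorname{tw}(G/Z)\le O(gp+s)+t^{O(1)}.$$

Parts of partitions may be empty, and edges may join any two layers.

*Proof of Theorem 1 from Theorem 3.* Let $Z_i$ be the union of the layers $L_j$ with $j\equiv i\pmod p$. Given $Z'\subseteq Z_i$, put $q=1+\lfloor\sqrt{|Z'|/(gp)}\rfloor$. Among any $pq$ consecutive layers, $q$ have index congruent to $i$, and one of these contains at most $|Z'|/q$ vertices of $Z'$. Apply Theorem 3 to $Z=Z_i\setminus Z'$, and note that $gpq+|Z'|/q\le gp+2\sqrt{gp|Z'|}$. ∎

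Theorem 1 also sharpens the edge decomposition of [5]. Put the edges of $G[Z_i]$ into $E_i$ and distribute the remaining edges arbitrarily. For $E'\subseteq E_i$, exempt one end of each edge of $E'$ that lies inside $Z_i$. This gives
$$\operatorname{tw}\bigl(G/(E_i\setminus E')\bigr)\le O\bigl(gp+\sqrt{gp|E'|}\bigr)+t^{O(1)}.$$

### Method and credit

The only deep result used in the upper bound is the structure theorem with polynomial bounds of Gorsky, Seweryn and Wiederrecht [12]. A bound of similar shape, with an additive $t^{O(1)}$, was obtained from it for grid minors in [13].

We use radial layers, as in [1, 2, 15], and tree–cotree decompositions [7, 8, 9]. From [1] we take the plan of reserving a connected set in each piece of the decomposition, so that virtual edges of its parent can be contracted.

The main new step is the analysis of the layers that this connected set cuts through. Euler's formula and a parity argument show that they still yield separators made of few contractible paths and few other vertices (Claim 4). As a result, vortices, apices and the reserved sets contribute only to the additive term.

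## 2. Preliminaries

A vertex set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$.

We use three standard facts about a tree decomposition of a graph $G$:

- The nodes whose bags meet a given connected set form a subtree.
- Every clique is contained in a bag.
- The images of the bags in $G/Z$ form a tree decomposition of $G/Z$.

### Two consequences of Euler's formula

A simple graph with $n\ge3$ vertices and Euler genus at most $\gamma$ has at most $3n-6+3\gamma$ edges. If it is bipartite, it has at most $2n-4+2\gamma$ edges [16].

**Lemma 4.** *In a graph of Euler genus at most $\gamma$, let $A,D,C_1,\dots,C_k$ be disjoint connected sets, and let $\Lambda$ be a set disjoint from all of them. If every vertex of $\Lambda$ has a neighbour in $A$, in $D$, and in some $C_i$, then $|\Lambda|\le2k+2\gamma$.*

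*Proof.* Assume $\Lambda\neq\emptyset$. Contracting the connected sets gives a simple bipartite minor with $|\Lambda|+k+2$ vertices and $3|\Lambda|$ edges. Hence $3|\Lambda|\le2|\Lambda|+2k+2\gamma$. ∎

**Lemma 5.** *In a graph of Euler genus at most $\gamma$, a union of at most $s$ cliques has at most $7s+6\gamma$ vertices.*

*Proof.* The cliques of size at most 7 cover at most $7s$ vertices. If the others cover $n>0$ vertices, these induce a graph of minimum degree at least 7. Thus $7n/2\le3n+3\gamma$, and $n\le6\gamma$. ∎

### Hierarchies

A *hierarchy* of a connected graph $G$ is a rooted tree of connected sets, called *pieces*. The root is $V(G)$. Each piece $K$ has a nonempty *core* $V_K\subseteq K$, and its children are the components of $G[K\setminus V_K]$. The cores partition $V(G)$, and $N(K')\subseteq V_K\cup N(K)$ for every child $K'$ of $K$.

Let $\Gamma_K$ be obtained from $G[V_K]$ by making $N(K')\cap V_K$ a clique for every child $K'$. Since $K$ is connected, so is $\Gamma_K$.

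**Lemma 6.** *Suppose that for each piece $K$ we have a tree decomposition of $G[V_K\cup N(K)]$ in which every bag contains $N(K)$, and for each child $K'$ some bag contains $N(K')$. Then all these bags together form a tree decomposition of $G$.*

*Proof.* Construct a decomposition of $G[K\cup N(K)]$ from the leaves upwards. For each child $K'$, join a node of the decomposition given for $K'$ to a node for $K$ whose bag contains $N(K')$. This is valid because $K'\cup N(K')$ shares only vertices of $N(K')$ with the other decompositions being joined. ∎

### The structure theorem

A *$(\gamma,h)$-graph* is a subgraph of a graph $G_0\cup G_1\cup\dots\cup G_b$, where $b\le h$ and the following hold.

- $G_0$ is drawn without crossings in a surface of Euler genus at most $\gamma$.
- The *vortices* $G_1,\dots,G_b$ are pairwise vertex-disjoint and are assigned disjoint closed discs in the surface.
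- The disc of $G_a$ meets the drawing exactly in $V(G_0)\cap V(G_a)$. These *rim vertices* lie on the boundary of the disc, say in the order $v_1,\dots,v_q$.
- $G_a$ has a path decomposition $(\Omega_1,\dots,\Omega_q)$ with $v_i\in\Omega_i$ and $|\Omega_i|\le h$.

There are no apices in this definition. Every graph with at most $h$ vertices is a $(\gamma,h)$-graph, since it can be viewed as a single vortex.

The *torso* of a bag is obtained from the subgraph it induces by making its intersection with each neighbouring bag a clique.

**Theorem 7** ([12, Theorems 1.1 and 16.1]). *There is $h=t^{O(1)}$ such that every $H$-minor-free graph $G$ has a tree decomposition with the following properties. Adjacent bags share at most $h$ vertices. Each bag $\beta(\tau)$ has a subset $A_\tau$ of at most $h$ vertices such that its torso minus $A_\tau$ is a $(2g,h)$-graph. This structure can be computed in time $2^{t^{O(1)}}|V(G)|^{O(1)}$.*

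In [12], the surfaces are ones in which $H$ does not embed. They have Euler genus at most $2g$, because $H$ embeds in every surface of Euler genus at least $2g+1$. We increase $h$ if necessary so that $h\ge2g$.

**Lemma 8.** *Every connected $H$-minor-free graph has a hierarchy in which, for every piece $K$, we have $|N(K)|\le2h$ and $\Gamma_K$ is a $(2g,h)$-graph.*

*Proof.* Root the decomposition of Theorem 7. Let $\sigma(\tau)$ be the intersection of $\beta(\tau)$ with its parent bag, empty at the root. List the nodes with ancestors before descendants, and replace each node $\tau$ by two *blocks*, in this order:
$$A_\tau\setminus\sigma(\tau),\qquad \beta(\tau)\setminus(\sigma(\tau)\cup A_\tau).$$
The blocks partition $V(G)$. Define the core of a piece $K$ to be its intersection with the first block that meets it. Every vertex of $N(K)$ lies in the core of a proper ancestor of $K$, and hence in an earlier block.

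Suppose the block defining $V_K$ belongs to $\tau$. Let $I_\tau$ be the union of the blocks of $\tau$ and of its descendants, so that $N(I_\tau)\subseteq\sigma(\tau)$. The set $K$ meets $I_\tau$. It avoids $\sigma(\tau)$, which lies in earlier blocks. Hence $K\subseteq I_\tau$, and so $N(K)\subseteq\sigma(\tau)\cup A_\tau$.

If the block is the first block of $\tau$, then $|V_K|\le h$ and we are done. Otherwise, each child $K'$ avoids $\beta(\tau)$, so it lies in $I_{\tau'}$ for one child $\tau'$ of $\tau$. Then $N(K')\cap V_K\subseteq\sigma(\tau')$. Thus $\Gamma_K$ is a subgraph of the torso of $\beta(\tau)$ minus $A_\tau$. ∎

## 3. Surfaces with vortices

Call a set of positive integers *$p$-dense* if it contains at least one of any $p$ consecutive positive integers.

**Proposition 9.** *Let $1\le\gamma\le h$, let $\Gamma$ be a connected $(\gamma,h)$-graph, and let $\Phi\subseteq V(\Gamma)$ with $1\le|\Phi|\le2h$. There are disjoint sets $R,X_1,X_2,\ldots\subseteq V(\Gamma)$, with no edge between any two of them, such that:*

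**(a)** *$R$ is connected and contains $\Phi$.*

**(b)** *Each $\Gamma[X_j]$ has Euler genus at most $\gamma$.*

**(c)** *For every $p$ and every $p$-dense set $I$, the graph $\Gamma$ has a tree decomposition of the following form. For each bag there are $j,j'\in I$ such that the bag consists of $O(h^3)$ vertex-disjoint paths of $\Gamma[X_j\cup X_{j'}]$ and $O(\gamma p+h^3)$ further vertices.*

*Given the $(\gamma,h)$-structure, the sets can be computed in polynomial time.*

The rest of this section proves the proposition. We may assume $|V(\Gamma)|\ge2$.

### 3.1 An auxiliary triangulation

Start from $G_0$ and delete its edges that are not in $\Gamma$. In each vortex disc, add a new *hub* vertex adjacent to all the rim vertices $v_1,\dots,v_q$, and add any missing edges $v_iv_{i+1}$ for $i<q$. The result is still drawn in the surface.

Since $\Gamma$ is connected, one component $M$ of the result contains $V(\Gamma)\cap V(G_0)$ and the hubs of all vortices meeting $\Gamma$. This component has at least one edge. Vortices whose hubs are outside $M$ meet neither $M$ nor $\Gamma$, and we discard them. Call hubs and rim vertices *special*. By construction:

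- **(M1)** Every vertex of $M$ outside $\Gamma$ is special. Every edge of $M$ outside $\Gamma$ has two special ends.
- **(M2)** Every vertex or edge of $\Gamma$ outside $M$ belongs to a vortex.

The drawing of the connected graph $M$ determines a 2-cell embedding of Euler genus at most $\gamma$ [16]. Put a new *face vertex* in each face and join it to every corner of that face. This gives a loopless multigraph $T$. Each face of $T$ is a triangle $uvf$, where $uv\in E(M)$ and $f$ is a face vertex. For the rest of this section, $N(\cdot)$ refers to $T$.

The *radial graph* is the connected bipartite spanning subgraph of $T$ formed by the edges at face vertices. Let $d$ denote distance in the radial graph. The ends of any edge of $T$ are at distance at most 2.

Fix $r\in V(M)$, and call $\lambda(v)=d(r,v)$ the *level* of $v$. Vertices of $M$ have even level and face vertices have odd level. Therefore no edge of $T$ skips an even level.

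Let $P$ be a breadth-first spanning tree of the radial graph, rooted at $r$. A *root path* is a path of $P$ starting at $r$. It has at most one vertex on each level.

The duals of the edges outside $P$ form a connected spanning subgraph of the dual of $T$. Choose a spanning tree $P^*$ of this subgraph. Let $E_0$ be the set of edges of $T$ that are neither in $P$ nor dual to an edge of $P^*$. Euler's formula gives $|E_0|\le\gamma$.

For a face $x$ of $T$, let $B_x$ be the union of the root paths to the three corners of $x$ and to all ends of edges in $E_0$. The following is standard [7, 8].

**Claim 1.** *The sets $B_x$ form a tree decomposition of $T$ on the tree $P^*$. Each is a union of at most $2\gamma+3$ root paths.*

*Proof.* Every edge lies on a face and so is covered. Let $P_v$ be the subtree of $P$ rooted at a vertex $v$. If $v=r$, or if $P_v$ contains an end of an edge in $E_0$, then $v$ is in every bag.

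Otherwise, $v\in B_x$ exactly when $x$ has a corner in $P_v$. A closed walk around the drawing of $P_v$ visits exactly these faces. It crosses the parent edge of $v$ once, and all other edges it crosses are dual to edges of $P^*$. Hence these faces form a subtree of $P^*$. ∎

Let $Q$ be the vertex set of the union of the root paths to the hubs, to $\Phi\cap V(M)$, and to the ends of the edges in $E_0$. Then $P[Q]$ is a tree containing $r$, and $Q$ has at most $5h$ vertices on each level. Every special vertex is at distance at most 2 from $Q$.

Call $J\subseteq E(T)$ *even* if it contains an even number of the edges of each face. A *cut* is the set of edges between a vertex set and its complement, and may be empty. Every cut is even.

**Claim 2.**

1. *Among any $\gamma+1$ even sets, some nonempty subfamily has a symmetric difference that is a cut.*
2. *An even set that agrees with a cut on the edges of $T[Q]$ is a cut.*

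*Proof.* For an even set $J$, let $\kappa(J)$ be the unique cut agreeing with $J$ on $E(P)$. The set $J\triangle\kappa(J)$ is even and avoids $E(P)$. If it also avoids $E_0$, then its dual is a subgraph of the tree $P^*$ with all degrees even, so it is empty. Thus the $\mathbb F_2$-linear map
$$J\longmapsto (J\triangle\kappa(J))\cap E_0$$
has exactly the cuts as its kernel. Since $|E_0|\le\gamma$, this proves the first part.

If $J$ agrees with a cut on $T[Q]$, then that cut agrees with $\kappa(J)$ on the spanning tree $P[Q]$, and hence on all of $T[Q]$. As $E_0\subseteq E(T[Q])$, the set $J$ is in the kernel. ∎

### 3.2 The sets $R$ and $X_j$

Let $F$ be the set of face vertices at distance at most 3 from $Q$, and let $W=F\cup N(F)$. Then
$$\{v:d(v,Q)\le3\}\subseteq W\subseteq\{v:d(v,Q)\le4\}.$$
In particular, $T[W]$ is connected and contains $Q$ and all special vertices. Define
$$R=\{v\in V(\Gamma): v\in W\text{ or }v\text{ belongs to a vortex}\},$$
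$$X_j=\{v\in V(M):\lambda(v)=26j,\ d(v,Q)>6\}\qquad(j\ge1).$$
These sets can be computed in polynomial time. We have $\Phi\subseteq R$ and $R\cap V(M)\subseteq W$.

No vertex of $X_j$ is special. By (M1) and (M2), it belongs to $\Gamma$ and has the same incident edges in $\Gamma$ as in $M$. Thus $\Gamma[X_j]=T[X_j]$, which proves (b).

A neighbour of a vertex of $X_j$ is at distance more than 4 from $Q$, and its level is within 2 of $26j$. Hence the sets $R,X_1,X_2,\dots$ are disjoint and have no edges between them. The next claim completes (a).

**Claim 3.** *$\Gamma[R]$ is connected.*

*Proof.* Suppose that $C\ne R$ is a component of $\Gamma[R]$. Let $J$ be the set of edges of $T$ between $C\cap W$ and $W\setminus C$.

We first show that $J$ is even. Let $uvf$ be a face with an edge in $J$.

- If that edge is incident with $f$, then $f\in W$, so $f\in F$.
- If that edge is $uv$, then it is not in $\Gamma$, since otherwise it would join $C$ to $R\setminus C$. By (M1), $u$ is special, so again $f\in F$.

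In both cases the whole face lies in $T[W]$. Since $J$ is a cut of $T[W]$, it contains an even number of edges of this face. So $J$ is even, and by Claim 2(2) it is a cut of $T$.

As $\Gamma$ is connected, it has a path from some $x\in C$ to some $y\in R\setminus C$ whose interior is nonempty and avoids $R$. By (M2), this is a path of $M$. Its ends lie in $W$ and its interior avoids $W$, so it has no edge in $J$. On the other hand, an $x$–$y$ path in $T[W]$ has an odd number of edges in $J$. The two paths form a cycle that meets a cut an odd number of times, a contradiction. ∎

### 3.3 Separators made of few paths

**Claim 4.** *For each $j\ge1$ there is a set $U_j\subseteq V(T)$ with*
$$\{v:\lambda(v)\le26j-13\}\subseteq U_j\subseteq\{v:\lambda(v)\le26j+12\}\tag{1}$$
*such that every component $D$ of $T-U_j$ satisfies:*

1. *$|N(D)\setminus X_j|=O(h)$;*
2. *$N(D)\cap X_j$ can be partitioned into $O(h)$ paths of $\Gamma[X_j]$;*
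3. *$|N(D)\cap N(D')\cap X_j|\le2\gamma+2$ for every other component $D'$.*

*Proof.* Put $m=26j$. Let $Q_j$ consist of the vertices of $Q$ with level in $[m-6,m+6]$, so that $k:=|Q_j|\le65h$. Let $Y$ be the set of vertices at distance at most 6 from $Q_j$.

The set $Y$ is disjoint from $X_j$, and its levels lie in $[m-12,m+12]$. Every vertex of level $m$ is in $X_j\cup Y$. Fix a breadth-first forest of the radial graph that spans $Y$, has roots $Q_j$, and has depth at most 6. In this proof, ancestors and descendants refer to this forest and include the vertex itself.

Let $A$ be the component of $T-(X_j\cup Y)$ containing $r$. It contains all vertices of level at most $m-13$. It contains none of level at least $m$, since no edge skips level $m$. Also $N(A)\subseteq X_j\cup Y$. Define
$$U_j=A\cup N(A)\cup\{\text{ancestors of vertices in }N(A)\cap Y\}.$$
Then (1) holds.

Let $D$ be a component of $T-U_j$. There is no edge between $A$ and $D$, so $N(D)$ is the disjoint union of
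$$S_X=N(D)\cap X_j\quad\text{and}\quad S_Y=N(D)\cap Y.$$
Every vertex of $S_X$ has a neighbour in both $A$ and $D$. Lemma 4, applied to $A,D,D'$, gives part 3.

*Part 1.* Let $\widehat S\subseteq U_j$ be the set of ancestors of vertices of $S_Y$. Let $\Lambda$ be the set of non-root vertices of $\widehat S$ with no child in $\widehat S$. The set $\widehat S\setminus\Lambda$ is a union of at most $k$ disjoint subtrees. Each $v\in\Lambda$ has its parent in one of them. It also has a neighbour in $D$, because $v\in S_Y$.

By the definition of $U_j$, each $v\in\Lambda$ has a descendant in $N(A)$. Add to $A$ the forest path from $v$ to this descendant, omitting $v$ itself. The added vertices lie in $U_j\setminus\widehat S$. Doing this for all $v\in\Lambda$ gives a connected set $A'$ that is disjoint from $D\cup\widehat S$ and adjacent to every vertex of $\Lambda$.

Lemma 4 now gives $|\Lambda|\le2k+2\gamma$. Since the forest has depth at most 6,
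$$|S_Y|\le|\widehat S|\le k+6|\Lambda|=O(h).$$

*Part 2.* We first bound the number of components of $T[S_X]$. Apply Lemma 4 to $A$, $D$ and the single vertices of $S_Y$. It shows that at most $2|S_Y|+2\gamma=O(h)$ vertices of $S_X$ have a neighbour in $S_Y$.

Let $C_1,\dots,C_e$ be the components of $T[S_X]$ that contain no such vertex. They are also components of $T[N(D)]$. Let $J_a$ be the set of edges between $C_a$ and $D$. A face with one corner in $C_a$ and another in $D$ has its third corner in $C_a\cup D$. Hence $J_a$ is even.

For each $a<e$, there is a cycle consisting of a vertex of $C_a$, a path in $D$, a vertex of $C_e$, and a path in $A$. It has exactly one edge in $J_a$, and none in $J_b$ for $b\notin\{a,e\}$. So no nonempty subfamily of $J_1,\dots,J_{e-1}$ has a cut as its symmetric difference. By Claim 2(1), $e\le\gamma+1$. Thus $T[S_X]$ has $O(h)$ components.

Choose a spanning tree of each component. Trees with at most two vertices are paths. In each other tree, the non-leaves form a connected set adjacent to every leaf. Lemma 4, applied to $A$, $D$ and these connected sets, shows that the total number of leaves is $O(h)$. A tree with $l\ge2$ leaves can be partitioned into at most $l$ paths. Since $T[X_j]=\Gamma[X_j]$, part 2 follows. ∎

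### 3.4 Proof of (c)

Write $I=\{j_1<j_2<\cdots\}$, and put $j_0=0$ and $U_0=\emptyset$. Then $j_{a+1}-j_a\le p$ for all $a\ge0$. By (1), the sets $U_{j_a}$ are nested and eventually equal $V(T)$.

**A tree decomposition of $T$.** Form a hierarchy of $T$ whose pieces at depth $a$ are the components $D$ of $T-U_{j_a}$, with cores $V_D=D\cap U_{j_{a+1}}$. Each core is nonempty: a vertex of minimum level in $D$ is $r$ or has its $P$-parent in $U_{j_a}$, so by (1) it lies in $U_{j_{a+1}}$.

For a piece $D$ and a node $x$ of $P^*$, define
$$B_x^D=N(D)\ \cup\ (B_x\cap V_D)\ \cup\bigcup_{\substack{D'\text{ child of }D\\ D'\cap B_x\ne\emptyset}}N(D').$$
These bags form a tree decomposition of $T[V_D\cup N(D)]$ on $P^*$. They cover its edges by Claim 1. Moreover, a vertex $v\in V_D$ belongs to $B_x^D$ exactly when $B_x$ meets the connected set formed by $v$ and the children adjacent to $v$.

Every bag contains $N(D)$, and each $N(D')$ is contained in some bag. By Lemma 6, all the bags $B_x^D$ together form a tree decomposition of $T$.

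**The contents of a bag.** Let $D$ have depth $a$. By (1), $V_D$ occupies at most $26p+25$ levels. Hence
$$|B_x\cap V_D|\le(2\gamma+3)(26p+25)=O(\gamma p).$$

A root path meets at most 26 components of $T-U_j$. Indeed, at most 25 of its vertices outside $U_j$ have level at most $26j+12$, and its vertices of larger level form a subpath avoiding $U_j$. So the formula for $B_x^D$ involves $O(\gamma)=O(h)$ neighbourhoods.

Let $X=X_{j_a}\cup X_{j_{a+1}}$, omitting the first term if $a=0$, in which case $N(D)=\emptyset$. By Claim 4, each of the neighbourhoods consists of $O(h)$ disjoint paths of $\Gamma[X]$ and $O(h)$ other vertices.

The path families of two different children share $O(h)$ vertices, by Claim 4(3). The paths for $D$ lie on a different level from those for its children. Order the families, and delete from each the $O(h^2)$ vertices used by earlier families. This leaves $O(h^3)$ disjoint paths with the same union. Thus $B_x^D$ consists of $O(h^3)$ disjoint paths of $\Gamma[X]$ and $O(\gamma p+h^2)$ further vertices.

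The bag contains only $O(h^2)$ rim vertices. Indeed, the rim vertices of one vortex occupy at most three levels, so $B_x$ contains at most $3h(2\gamma+3)$ rim vertices. Each of the $O(h)$ neighbourhoods contains $O(h)$ rim vertices, by Claim 4(1).

**Restoring the vortices.** Whenever one of these bags contains a rim vertex $v_i$, add the corresponding set $\Omega_i$ to it. Do this once, without iterating. Each bag gains $O(h^3)$ vertices, and all vortex vertices and edges are now covered.

For a vortex vertex $u$, the indices $i$ with $u\in\Omega_i$ form an interval. The corresponding rim vertices form a path of $T$, which contains $u$ if $u$ is a rim vertex. The new bags containing $u$ are exactly those that previously met this path, so they form a subtree.

Finally, delete all vertices outside $\Gamma$ from the bags. By (M2), the result is a tree decomposition of $\Gamma$, and it has the form required in (c). This proves Proposition 9. ∎

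## 4. Proof of Theorem 3

We may treat the components of $G$ separately, so assume that $G$ is connected. Put $\gamma=2g$ and take the hierarchy of Lemma 8. Neighbourhoods now refer to $G$.

**Terminals.** Let $K$ be a piece. For each $u\in N(K)$, choose a vertex $\varphi(u)\in V_K$ as follows. If $u$ has a neighbour in $V_K$, choose one. Otherwise $u\in N(K')$ for some child $K'$, and we choose $\varphi(u)\in N(K')\cap V_K$. This set is nonempty because $K$ is connected.

Let $\Phi_K$ be the set of chosen vertices. At the root, let $\Phi_K$ consist of any one vertex of the core. Apply Proposition 9 to $\Gamma_K$ and $\Phi_K$, obtaining sets $R^K,X_1^K,X_2^K,\dots$.

**Layers.** We label pieces and vertices from the root downwards. The root piece has label 0. Once a piece $K$ has its label $\ell(K)$, proceed as follows.

- Give label $j$ to the vertices of $X_j^K$, and label $\ell(K)$ to all other vertices of $V_K$.
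- Give a child $K'$ label $j$ if $N(K')$ meets $X_j^K$. If it meets none of these sets, give it label $\ell(K)$.

The set $N(K')\cap V_K$ is a clique of $\Gamma_K$, so it meets at most one of $R^K,X_1^K,X_2^K,\dots$. The labels are therefore well defined, and every child adjacent to $R^K$ has label $\ell(K)$.

Let $L_j$ be the set of vertices with label $j$. Given the output of Theorem 7, the whole construction takes polynomial time with an absolute exponent.

**Claim 5.** *Every piece $K$ contains a set $\Theta_K\subseteq L_{\ell(K)}$ that is connected in $G$ and adjacent to every vertex of $N(K)$.*

*Proof.* Use induction from the leaves. Let $\Theta_K$ be the union of $R^K$ and the sets $\Theta_{K'}$ for all children $K'$ adjacent to $R^K$. All its vertices have label $\ell(K)$.

Each included set $\Theta_{K'}$ is adjacent to $R^K$. Each edge of the connected graph $\Gamma_K[R^K]$ either is an edge of $G$ or has both ends adjacent to an included set $\Theta_{K'}$. Hence $\Theta_K$ is connected.

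Let $u\in N(K)$, and recall that $\varphi(u)\in R^K$. Either $u$ is adjacent to $\varphi(u)$, or $u,\varphi(u)\in N(K')$ for some child $K'$. In the second case, $\Theta_{K'}$ is included and is adjacent to $u$. ∎

**The treewidth bound.** Let $p,s,Z$ satisfy the hypothesis of Theorem 3. Then
$$I=\{j\ge1:|L_j\setminus Z|\le s\}$$
is $p$-dense.

Fix a piece $K$ and $j\in I$. Call a vertex of $X_j^K$ *spoiled* if it is outside $Z$, or if it is adjacent to a child of $K$ that meets $L_j\setminus Z$. The core and the children of $K$ are disjoint, so the spoiled vertices form a union of at most $s$ cliques of $\Gamma_K[X_j^K]$. By Proposition 9(b) and Lemma 5, there are at most $7s+6\gamma$ of them.

If $uv$ is an edge of $\Gamma_K[X_j^K]$ with unspoiled ends, then $u$ and $v$ have the same image in $G/Z$. This is clear if $uv\in E(G)$. Otherwise $u,v\in N(K')$ for a child $K'$. This child has label $j$ and avoids $L_j\setminus Z$. So $\Theta_{K'}$ is a connected subset of $Z$ adjacent to both $u$ and $v$.

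For each $K$, take the tree decomposition of $\Gamma_K$ given by Proposition 9(c) for $I$, and add $N(K)$ to every bag. For each child $K'$, the clique $N(K')\cap V_K$ lies in a bag, and that bag now contains $N(K')$. Lemma 6 gives a tree decomposition of $G$.

Each of its bags consists of $O(h^3)$ disjoint paths of some $\Gamma_K[X_j^K\cup X_{j'}^K]$, with $j,j'\in I$, and $O(\gamma p+h^3)$ further vertices. The paths contain at most $14s+12\gamma$ spoiled vertices. Deleting these leaves $O(h^3+s)$ paths, each of which maps to a single vertex of $G/Z$.

Thus the image of every bag has $O(\gamma p+s+h^3)$ vertices. Since $\gamma=2g$ and $h=t^{O(1)}$, Theorem 3 follows. ∎

## 5. Proof of Theorem 2

We use graphs of the kind that show the separator theorem of Gilbert, Hutchinson and Tarjan [11] to be tight; see also [10]. We give a direct construction.

There is an absolute $\varepsilon>0$ with the following property. For every $m\ge1$ there is a connected graph $E_m$ with $m$ vertices and maximum degree at most 3, in which deleting at most $\varepsilon m$ vertices always leaves a component with more than $3m/4$ vertices. For large $m$, take a cubic expander [3], with one edge subdivided if $m$ is odd. For bounded $m$, take a path and decrease $\varepsilon$.

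For $r\ge1$, construct $G_r$ as follows. Replace each vertex of $E_g$ by a grid with $r$ rows and $3r$ columns. Divide its top row into three intervals of $r$ vertices, called *ports*. For each edge of $E_g$, join two unused ports of the corresponding grids by an order-reversing perfect matching. Then $G_r$ has $n=3gr^2$ vertices.

**$G_r$ is $H$-minor-free.** Draw the grids in oriented discs and the matchings along untwisted bands, and cap the boundary components with discs. The resulting orientable surface has Euler characteristic at least $g-3g/2+1$. Its genus is therefore at most $g/4+1/2<g$, so $H$ is not a minor of $G_r$.

**$G_r$ has large treewidth.** Put $\delta=\varepsilon/3$. We show that
$$\operatorname{tw}(G_r)+1>\delta gr.\tag{2}$$
Otherwise, some bag $S$ with $|S|\le\delta gr$ leaves no component with more than $n/2$ vertices when deleted. Call a grid *light* if it contains fewer than $r/3$ vertices of $S$. At most $\varepsilon g$ grids are not light.

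In a light grid, more than $2r/3$ rows avoid $S$, as do more than $2r/3$ of the columns below each port. All these rows and columns lie in one component of $G_r-S$. For two adjacent light grids this is the same component, since some matching edge joins two such columns. By the choice of $E_g$, some component has more than $\frac34\cdot\frac23n=n/2$ vertices. This contradiction proves (2).

**Choosing $r$.** Let
$$\rho=\max\Bigl\{\delta p/6,\ \sqrt{ps/(3g)}\Bigr\},$$
so that $g\rho=\Theta(gp+\sqrt{gps})$. If $\rho<1$, then the bound in Theorem 2 is nonpositive for small enough $c$, and there is nothing to prove. Otherwise take $G=G_r$ with $r=\lfloor\rho\rfloor\ge\rho/2$.

Any partition into $p$ sets has a part $Z_i$ with $|Z_i|\le3gr^2/p$.

- If $\rho=\sqrt{ps/(3g)}$, then $|Z_i|\le s$, and we take $Z'=Z_i$.
- Otherwise $|Z_i|\le\delta gr/2$, and we take $Z'=\emptyset$.

In both cases $|Z_i\setminus Z'|\le\delta gr/2$. The graph $G/(Z_i\setminus Z')$ contains $G-(Z_i\setminus Z')$ as a subgraph. By (2),
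$$\operatorname{tw}\bigl(G/(Z_i\setminus Z')\bigr)\ge\delta gr/2-1\ge\delta g\rho/4-g.$$
This proves Theorem 2. ∎
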